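\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Vn}{V_{n}^{(p)}}
\newcommand{\Vs}{V_{s}^{(p)}}

\begin{document}

\title{A Short Proof of the Correspondence between Bent Partitions and Vectorial Dual-Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Fu and Wei proved that, for an odd prime $p$, the bent partitions satisfying their Condition $\mathcal{C}$ are exactly the preimage partitions of the vectorial dual-bent functions satisfying their Condition A, and that Condition A implies Condition $\mathcal{C}$ for every prime. We give a short and self-contained proof of this theorem. Earlier arguments obtain the vectorial dual by showing that each character has the same sum on all cells but one. We bypass this step. For odd $p$, the logarithm $\zeta^{k}\mapsto k$ on the $p$-th roots of unity extends to an additive map on $\mathbb{Z}[\zeta]$, and applying this map to a normalized Walsh value gives a formula for the vectorial dual. No case distinction is needed. The same method characterizes all bent partitions of depth greater than $3$ in odd characteristic, with no assumption of regularity or symmetry. We also recover the description of Condition $\mathcal{C}$ by partial difference sets.
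\end{abstract}

\section{Introduction}

Bent functions go back to Rothaus \cite{Rothaus} in the Boolean case and to Kumar, Scholtz and Welch \cite{KSW} in arbitrary characteristic. In \cite{CMP}, \c{C}e\c{s}melio\u{g}lu, Meidl and Pott singled out the vectorial dual-bent functions, for which the duals of the components are again the components of a vectorial bent function. In \cite{MP,AM}, Meidl and Pirsic, and Anbar and Meidl, developed bent partitions, which share with spreads the property that every balanced assignment of values to the cells gives a bent function.

In \cite{WFW}, Wang, Fu and Wei connected the two notions. Their main theorem \cite[Theorems 1--3]{WFW} states that a vectorial dual-bent function satisfying Condition A gives a bent partition $\{A_{i}\}$ satisfying Condition $\mathcal{C}$, and that the converse holds for odd $p$. (Both conditions are recalled in Section III.) Their proof uses a reformulation of Condition A by character sums, the description of $p$-ary weakly regular dual-bent functions as $l$-forms, and a character sum formula of Hyun, Lee and Lee \cite{HLL}. The decisive step of the converse is that, for each character $\chi$, all but one of the sums $\chi(A_{i})$ coincide. In \cite{WFW} this step is stated in one sentence, without details. In \cite[Theorem 1]{WWFLL2}, Wang \emph{et al.} recently proved it in detail for the larger class of weakly regular bent partitions. They analyze the number and the multiplicities of the values $\chi(A_{i})$, treating $p=3$ separately, and they rely on the case of depth $p$, which takes a further case analysis \cite[Theorem 2]{WWF}. Partitions with symmetric cells are studied in \cite{WWFLL1}, and the case $p=2$ in \cite{WFWY}.

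In this paper, we prove the converse without determining the sums $\chi(A_{i})$. Exchanging the values on two cells shows that the normalized Walsh values of the components of the labelling function $F$ have the form
\begin{equation*}
\zeta^{(F_{c})^{*}(u)}=\sum_{i}b_{i}\zeta^{\langle c,i\rangle},
\end{equation*}
where the $b_{i}$ are integers independent of $c$. For odd $p$, one may take the logarithm of such an identity term by term. This gives $(F_{c})^{*}(u)=\langle c,\sum_{i}b_{i}i\rangle$, which is linear in $c$, as Condition A requires. The whole proof of the main theorem uses only Fourier inversion and the minimal polynomial of $\zeta$. The method also handles the larger class considered in \cite{WWF,WWFLL2}, and in fact needs no regularity assumption.

Several ingredients are not new. The exchange of two values, and the integrality that it yields, appear for depth $p$ at the start of the proof of \cite[Theorem 2]{WWF}. The logarithm is a form of the classical congruence $\zeta^{k}\equiv 1+k(\zeta-1) \pmod{(\zeta-1)^{2}}$ (see \cite[Chapter 14]{IR}), and congruences of Walsh values modulo powers of $\zeta-1$ have been used before to study weak regularity, for example in \cite{HHKWX}. For the implication from Condition A to Condition $\mathcal{C}$ we use the same Fourier inversion as \cite{WFW}, with a standard rationality criterion in place of the results on $l$-forms. Our contribution is the observation that the logarithm produces the vectorial dual directly.

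Section II collects the definitions and two elementary lemmas, and Section III proves the main theorem. The next two sections are supplements: Section IV treats arbitrary bent partitions, and Section V treats partial difference sets. Section VI concludes the paper.

\section{Preliminaries}

We use the following notation.
\begin{itemize}
\item $p$ is a prime and $\zeta=e^{2\pi\sqrt{-1}/p}$.
\item $n$ and $s$ are positive integers, and $n$ is even.
\item $\Vn$ is an $\Fp$-vector space of dimension $n$ with a non-degenerate inner product $\langle\cdot,\cdot\rangle_{n}$.
\item $\chi_{u}(A)=\sum_{x\in A}\zeta^{\langle u,x\rangle_{n}}$ for $A\subseteq\Vn$ and $u\in\Vn$.
\item $\delta_{S}$ is the indicator function of a set $S$, and $\delta_{g}=\delta_{\{g\}}$.
\item A sum $\sum_{i}$ with no stated range runs over $\Vs$.
\end{itemize}

\subsection{Vectorial dual-bent functions}

A function $f:\Vn\to\Fp$ is \emph{bent} if its Walsh transform
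\begin{equation*}
W_{f}(u)=\sum_{x\in\Vn}\zeta^{f(x)-\langle u,x\rangle_{n}}
\end{equation*}
has absolute value $p^{n/2}$ at every $u\in\Vn$. By \cite{KSW}, a bent function in even dimension satisfies
\begin{equation}\label{eq:dual}
W_{f}(u)=\pm p^{n/2}\zeta^{f^{*}(u)},\quad u\in\Vn,
\end{equation}
where the sign is taken to be $+$ if $p=2$. This defines the \emph{dual} $f^{*}:\Vn\to\Fp$. If the sign is a constant $\varepsilon$, then $f$ is \emph{weakly regular of sign $\varepsilon$}. In that case Fourier inversion gives $W_{f^{*}}(-x)=\varepsilon p^{n/2}\zeta^{f(x)}$, so the dual of a weakly regular bent function is bent.

The \emph{components} of $F:\Vn\to\Vs$ are the functions $F_{c}(x)=\langle c,F(x)\rangle_{s}$ with $c\in\Vs\setminus\{0\}$. If they are all bent, then $F$ is \emph{vectorial bent}.

\begin{definition}[\cite{CMP}]
A vectorial bent function $F:\Vn\to\Vs$ is \emph{vectorial dual-bent} if the duals of its components are, in some order, the components of a vectorial bent function $F^{*}:\Vn\to\Vs$. Such an $F^{*}$ is a \emph{vectorial dual} of $F$.
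\end{definition}

\subsection{Bent partitions}

A function $B:\Vs\to\Fp$ is \emph{balanced} if it takes each value $p^{s-1}$ times. Then $\sum_{i}\zeta^{B(i)}=0$. For $c\neq0$, the function $i\mapsto\langle c,i\rangle_{s}$ is balanced.

\begin{definition}[\cite{AM}]
Let $\Gamma=\{A_{i},i\in\Vs\}$ be a partition of $\Vn$, and let $F$ be its \emph{labelling function}, that is, $F(x)=i$ for $x\in A_{i}$. The functions $B\circ F$ with $B$ balanced are said to be \emph{constructed from $\Gamma$}. If they are all bent, then $\Gamma$ is a \emph{bent partition} of depth $p^{s}$.
\end{definition}

\subsection{Two facts on roots of unity}

The minimal polynomial of $\zeta$ over $\mathbb{Q}$ is $1+X+\dots+X^{p-1}$. Hence $1,\zeta,\dots,\zeta^{p-2}$ is both a $\mathbb{Z}$-basis of $\mathbb{Z}[\zeta]$ and a $\mathbb{Q}$-basis of $\mathbb{Q}(\zeta)$, so that $\mathbb{Z}[\zeta]\cap\mathbb{Q}=\mathbb{Z}$. The automorphisms of $\mathbb{Q}(\zeta)$ are $\sigma_{t}:\zeta\mapsto\zeta^{t}$, $t\in\Fp^{*}$, and their fixed field is $\mathbb{Q}$.

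\begin{lemma}\label{lem:rational}
A set $A\subseteq\Vn$ satisfies $\Fp^{*}A=A$ if and only if $\chi_{u}(A)\in\mathbb{Q}$ for all $u\in\Vn$.
\end{lemma}

\begin{proof}
We have $\sigma_{t}(\chi_{u}(A))=\chi_{u}(tA)$, and a set is determined by its character sums.
\end{proof}

\begin{lemma}\label{lem:log}
If $p$ is odd, then there is an additive map $L:\mathbb{Z}[\zeta]\to\Fp$ with $L(\zeta^{k})=k$ for all $k\in\Fp$.
\end{lemma}

\begin{proof}
For integers $m_{k}$, put $L(\sum_{k=0}^{p-1}m_{k}\zeta^{k})=\sum_{k=0}^{p-1}km_{k} \bmod p$. Two coefficient vectors of the same element differ by an integer multiple of $(1,\dots,1)$. Since $0+1+\dots+(p-1)=p\cdot\frac{p-1}{2}$ is divisible by $p$, the map is well defined.
\end{proof}

\section{The correspondence between bent partitions and vectorial dual-bent functions}

Let $s\leq\frac{n}{2}$ and $\varepsilon\in\{\pm1\}$, with $\varepsilon=1$ if $p=2$. The two conditions of \cite{WFW} are the following.

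\textbf{Condition $\mathcal{C}$}: $\Gamma=\{A_{i},i\in\Vs\}$ is a bent partition of $\Vn$, each cell satisfies $\Fp^{*}A_{i}=A_{i}$, and each function constructed from $\Gamma$ is weakly regular of sign $\varepsilon$.

\textbf{Condition A}: $F:\Vn\to\Vs$ is vectorial dual-bent, it has a vectorial dual $F^{*}$ such that $(F_{c})^{*}=(F^{*})_{c}$ for all $c\neq0$, and each component $F_{c}$ is weakly regular of sign $\varepsilon$.

Given $F:\Vn\to\Vs$ and $u\in\Vn$, we write
\begin{equation*}
A_{i}=F^{-1}(i),\qquad a_{i}=\varepsilon p^{-n/2}\chi_{-u}(A_{i}),\qquad i\in\Vs.
\end{equation*}
Splitting the Walsh sum over the sets $A_{i}$ gives, for every $B:\Vs\to\Fp$,
\begin{equation}\label{eq:walsh}
W_{B\circ F}(u)=\varepsilon p^{n/2}\sum_{i}a_{i}\zeta^{B(i)}.
\end{equation}

We begin with the implication that holds in every characteristic.

\begin{theorem}\label{thm:AC}
Let $p$ be any prime. If $F:\Vn\to\Vs$ satisfies Condition A, then $\{F^{-1}(i),i\in\Vs\}$ satisfies Condition $\mathcal{C}$ with the same sign.
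\end{theorem}

\begin{proof}
Fix $u$ and put $g=F^{*}(u)$. By \eqref{eq:walsh} and Condition A, $\sum_{i}(a_{i}-\delta_{g}(i))\zeta^{\langle c,i\rangle_{s}}=0$ for all $c\neq0$. By Fourier inversion, $a_{i}-\delta_{g}(i)$ does not depend on $i$. Since $\sum_{i}a_{i}=\varepsilon p^{n/2}\delta_{0}(u)$, we get
\begin{equation}\label{eq:cells}
a_{i}=\delta_{g}(i)+p^{-s}\bigl(\varepsilon p^{n/2}\delta_{0}(u)-1\bigr),\quad i\in\Vs.
\end{equation}
For balanced $B$, the constant term contributes nothing to \eqref{eq:walsh}, so $W_{B\circ F}(u)=\varepsilon p^{n/2}\zeta^{B(g)}$. As $u$ is arbitrary, $B\circ F$ is weakly regular bent of sign $\varepsilon$. The numbers \eqref{eq:cells} are rational, so $\Fp^{*}A_{i}=A_{i}$ by Lemma \ref{lem:rational}. Finally, no $A_{i}$ is empty, because \eqref{eq:cells} at $u=0$ gives $|A_{i}|>p^{n-s}-p^{n/2}\geq0$.
\end{proof}

The converse follows from Lemma \ref{lem:log}.

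\begin{theorem}\label{thm:CA}
Let $p$ be odd. If $\Gamma=\{A_{i},i\in\Vs\}$ satisfies Condition $\mathcal{C}$, then its labelling function $F$ satisfies Condition A with the same sign.
\end{theorem}

\begin{proof}
Fix $u$ and put $b_{i}=a_{i}-a_{0}$. These numbers are rational by Lemma \ref{lem:rational}, and $b_{0}=0$. For every balanced $B$ we have $\sum_{i}\zeta^{B(i)}=0$, so \eqref{eq:walsh} and Condition $\mathcal{C}$ give
\begin{equation}\label{eq:key}
\sum_{i}b_{i}\zeta^{B(i)}=\zeta^{(B\circ F)^{*}(u)}.
\end{equation}

Given $j\neq0$, choose a balanced $B$ with $B(0)=0$ and $B(j)=1$. Exchanging these two values gives another balanced function. Subtracting the two instances of \eqref{eq:key}, we obtain
\begin{equation*}
b_{j}(\zeta-1)=\zeta^{k}-\zeta^{l}
\end{equation*}
for some $k,l$. The right side is divisible by $\zeta-1$ in $\mathbb{Z}[\zeta]$, so $b_{j}\in\mathbb{Z}[\zeta]\cap\mathbb{Q}=\mathbb{Z}$.

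We may therefore apply $L$ to \eqref{eq:key} term by term. For $B(i)=\langle c,i\rangle_{s}$ with $c\neq0$, the result is
\begin{equation}\label{eq:formula}
(F_{c})^{*}(u)=\sum_{i}b_{i}\langle c,i\rangle_{s}=\langle c,G(u)\rangle_{s},\qquad\text{where } G(u)=\sum_{i}b_{i}\,i\in\Vs.
\end{equation}
Each $F_{c}$ is constructed from $\Gamma$, so it is weakly regular bent of sign $\varepsilon$, and its dual $G_{c}$ is bent. Thus Condition A holds with $F^{*}=G$.
\end{proof}

Together, Theorems \ref{thm:AC} and \ref{thm:CA} give the characterization of Wang, Fu and Wei.

\begin{theorem}\label{thm:main}
Let $p$ be odd, $n$ be even and $1\leq s\leq\frac{n}{2}$. A partition $\{A_{i},i\in\Vs\}$ of $\Vn$ satisfies Condition $\mathcal{C}$ if and only if its labelling function satisfies Condition A.
\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm:CA} uses the oddness of $p$ only through Lemma \ref{lem:log}, and this hypothesis cannot be dropped. Let $p=2$ and $s\geq2$, let $F$ satisfy Condition A, and let $w\neq0$. The preimage partition of $x\mapsto F(x+w)$ still satisfies Condition $\mathcal{C}$. However, the duals of the components are now $(F^{*})_{c}(u)+\langle u,w\rangle_{n}$, which is not additive in $c$. See \cite{WFWY} for the characterization when $p=2$.
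\end{remark}

\section{Bent partitions without Condition $\mathcal{C}$}

In this section, we show that the proof of Theorem \ref{thm:CA} also works when the $b_{i}$ are not rational. Let $p$ be odd, and let $\rho:\mathbb{Z}[\zeta]\to\Fp$ be the ring homomorphism with $\rho(\zeta)=1$. Its kernel is $(\zeta-1)\mathbb{Z}[\zeta]$. We have
\begin{equation}\label{eq:leibniz}
L(z\zeta^{k})=L(z)+k\rho(z),\quad z\in\mathbb{Z}[\zeta],
\end{equation}
since both sides are additive in $z$ and agree on the powers of $\zeta$.

\begin{theorem}\label{thm:general}
Let $p$ be odd and $p^{s}>3$. Let $\Gamma=\{A_{i},i\in\Vs\}$ be a partition of $\Vn$ with labelling function $F$. Then $\Gamma$ is a bent partition if and only if there are functions $G:\Vn\to\Vs$, $h:\Vn\to\Fp$ and $e:\Vn\to\{\pm1\}$ such that
\begin{equation}\label{eq:general}
W_{F_{c}}(u)=e(u)p^{n/2}\zeta^{G_{c}(u)+h(u)}\quad\text{for all } u\in\Vn \text{ and } c\neq0.
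\end{equation}
\end{theorem}

\begin{proof}
Fix $u$, define $a_{i}$ as in Section III with $\varepsilon=1$, and put $b_{i}=a_{i}-a_{0}$.

If \eqref{eq:general} holds, then $a_{i}-e(u)\zeta^{h(u)}\delta_{G(u)}(i)$ does not depend on $i$, as in the proof of Theorem \ref{thm:AC}. By \eqref{eq:walsh}, $W_{B\circ F}(u)=e(u)p^{n/2}\zeta^{B(G(u))+h(u)}$ for every balanced $B$. Hence $\Gamma$ is a bent partition.

Conversely, let $\Gamma$ be a bent partition. By \eqref{eq:dual} and \eqref{eq:walsh}, for every balanced $B$ there is a sign $e_{B}$ with
\begin{equation}\label{eq:key2}
\sum_{i}b_{i}\zeta^{B(i)}=e_{B}\zeta^{(B\circ F)^{*}(u)}.
\end{equation}
We claim that all $b_{i}$ lie in $\mathbb{Z}[\zeta]$. Granting this, apply $\rho$ to \eqref{eq:key2}. We get $e_{B}=\sum_{i}\rho(b_{i})$ in $\Fp$, so $e_{B}$ is a sign $e(u)$ independent of $B$. Now apply $L$ and use \eqref{eq:leibniz}:
\begin{equation*}
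e(u)\,(B\circ F)^{*}(u)=\sum_{i}\rho(b_{i})B(i)+\sum_{i}L(b_{i}).
\end{equation*}
For linear $B$, this is \eqref{eq:general} with $G(u)=e(u)\sum_{i}\rho(b_{i})\,i$ and $h(u)=e(u)\sum_{i}L(b_{i})$.

It remains to prove the claim. If the signs $e_{B}$ are known to be equal, then the exchange in the proof of Theorem \ref{thm:CA} proves it at once. In general, the exchange gives only $(\zeta-1)b_{i}\in\mathbb{Z}[\zeta]$. Put $r_{i}=\rho((\zeta-1)b_{i})$. Since $r_{0}=0$, it suffices to show that the $r_{i}$ are all equal. Subtract the equations \eqref{eq:key2} for two balanced functions $B,B'$ and apply $\rho$. As $\rho\bigl((\zeta^{k}-\zeta^{l})/(\zeta-1)\bigr)=k-l$, we obtain
\begin{equation*}
\sum_{i}r_{i}\bigl(B(i)-B'(i)\bigr)=e_{B}-e_{B'}\quad\text{in }\Fp.
\end{equation*}
Thus $\sum_{i}r_{i}B(i)$ takes at most two values as $B$ ranges over the balanced functions.

Suppose that $d=r_{i}-r_{j}\neq0$, and let $k$ be any third index. Take a balanced $B$ with the values $0,1,-1$ on $i,j,k$, and permute these three values in all six ways. It follows that $\pm d$, $\pm(r_{j}-r_{k})$, $\pm(r_{k}-r_{i})$ comprise at most two elements. Hence $r_{j}-r_{k}$ and $r_{k}-r_{i}$ lie in $\{\pm d\}$, and in particular $r_{k}\notin\{r_{i},r_{j}\}$. The three differences add up to $0$, so $0\in\{3d,d,-d\}$ and $p=3$. Therefore $r_{k}$ is the same for all $k\notin\{i,j\}$, namely the third element of $\mathbb{F}_{3}$. Since $p^{s}>3$, there are two such indices $k,k'$. The same argument applied to the pair $i,k$ gives $r_{k'}\neq r_{k}$, a contradiction.
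\end{proof}

\begin{remark}
For weakly regular bent partitions, the formula $(F_{c})^{*}=G_{c}+h$ is due to Wang \emph{et al.}: its sufficiency is \cite[Theorem 4]{WWF}, and its necessity is \cite[Theorem 2]{WWF} for $s=1$ and \cite[Theorem 1]{WWFLL2} in general. The last of these also shows that $\varepsilon=1$ unless $p=3$. Partitions with $-A_{i}=A_{i}$ are characterized in \cite{WWFLL1}. To the best of our knowledge, Theorem \ref{thm:general} is new when neither hypothesis is made, although we know no bent partition of depth greater than $3$ for which $e$ is not constant. Wu \cite{Wu} proved that the depth of a bent partition, which \cite{AM} allows to be any multiple of $p$, is always a power of $p$. So for odd $p$, Theorem \ref{thm:general} covers every depth other than $3$.
\end{remark}

\section{The correspondence with partial difference sets}

In this section, we deduce the second characterization of Condition $\mathcal{C}$ given in \cite[Theorem 8]{WFW}.

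\begin{definition}
A $k$-element set $D\subseteq\Vn$ is a \emph{$(p^{n},k,\lambda,\mu)$ partial difference set} if each nonzero $x\in\Vn$ is a difference of two elements of $D$ in exactly $\lambda$ ways when $x\in D$, and in exactly $\mu$ ways when $x\notin D$. Either requirement may be vacuous.
\end{definition}

Put $\nu=\varepsilon p^{n/2}$. For an integer $r$, consider the parameters
\begin{equation}\label{eq:param}
k=r(\nu-1),\qquad\lambda=\nu+r^{2}-3r,\qquad\mu=r^{2}-r.
\end{equation}
Let $D=-D$, $0\notin D$ and $|D|=k$. We use the standard character criterion (see \cite{Ma}): the Fourier transform of the defining property is $\chi_{u}(D)^{2}=(\lambda-\mu)\chi_{u}(D)+k-\mu+\mu p^{n}\delta_{0}(u)$. For the parameters \eqref{eq:param}, it reads
\begin{equation*}
(\chi_{u}(D)+r)(\chi_{u}(D)+r-\nu)=r(r-1)\nu^{2}\delta_{0}(u).
\end{equation*}
At $u=0$ this follows from $|D|=k$. Hence $D$ is a partial difference set with parameters \eqref{eq:param} if and only if $\chi_{u}(D)+r\in\{0,\nu\}$ for all $u\neq0$.

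\begin{theorem}\label{thm:pds}
Let $p$ be odd and $s\leq\frac{n}{2}$. A partition $\Gamma=\{A_{i},i\in\Vs\}$ of $\Vn$ satisfies Condition $\mathcal{C}$ with sign $\varepsilon$ if and only if, for every nonempty $I\subseteq\Vs$, the set $A_{I}=\bigcup_{i\in I}A_{i}$ satisfies $-A_{I}=A_{I}$, and $A_{I}\setminus\{0\}$ is a partial difference set with parameters \eqref{eq:param} for $r=\nu p^{-s}|I|+\delta_{A_{I}}(0)$.
\end{theorem}

\begin{proof}
Both statements imply $-A_{i}=A_{i}$ for all $i$, so assume this. Let $F$ be the labelling function, and put $t_{i}(u)=a_{i}-p^{-s}(\nu\delta_{0}(u)-1)$, so that $\sum_{i}t_{i}(u)=1$. For $D=A_{I}\setminus\{0\}$, substitution gives
\begin{equation*}
\chi_{-u}(D)+r=\nu\sum_{i\in I}t_{i}(u)\quad(u\neq0),\qquad
|D|-r(\nu-1)=\nu\Bigl(\sum_{i\in I}t_{i}(0)-\delta_{A_{I}}(0)\Bigr).
\end{equation*}
So the statement on partial difference sets says that, for each $u$, one $t_{i}(u)$ is $1$ and the others are $0$, and that $t_{F(0)}(0)=1$. Equivalently, \eqref{eq:cells} holds for each $u$ with some $g=g(u)$, and $g(0)=F(0)$.

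By the proof of Theorem \ref{thm:AC}, \eqref{eq:cells} implies Condition $\mathcal{C}$. Conversely, Condition $\mathcal{C}$ implies Condition A by Theorem \ref{thm:CA}, and hence \eqref{eq:cells}. In particular, the $p^{s}-1\geq2$ cells other than $A_{g(0)}$ have the same size. Since the cells are symmetric and $p$ is odd, $A_{F(0)}$ is the only cell of odd size. Hence $g(0)=F(0)$.
\end{proof}

Expanding \eqref{eq:param} for $0\in A_{I}$ and for $0\notin A_{I}$ gives the parameters (35) and (36) of \cite{WFW}, respectively.

\section{Conclusion}

We reproved the correspondence of Wang, Fu and Wei between bent partitions and vectorial dual-bent functions in its full range (Theorems \ref{thm:AC}--\ref{thm:main}). One direction is a Fourier inversion. The other is an exchange of two values followed by an additive logarithm, and it yields the formula \eqref{eq:formula} for the vectorial dual. The same method characterizes all bent partitions of depth greater than $3$ in odd characteristic (Theorem \ref{thm:general}), and the description of Condition $\mathcal{C}$ by partial difference sets follows from the main theorem (Theorem \ref{thm:pds}).

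\end{document}
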